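\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{\Large\bf Boundedness, explosion and resonant grow-up\\
for hyperbolic equations of Kirchhoff type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for
$$u_{tt}-\Big(a\int_\Omega|\nabla u|^2\dif x+b\Big)\Delta u=\lam u+|u|^{p-1}u$$
in a bounded domain of $\R^3$, for all $a,b>0$, $p>1$, $\lam\in\R$ and all energies. The energy norm of some solution becomes unbounded in finite time if and only if $p>3$, or $p=3$ and $a<1/\Lambda$, where $\Lambda=\inf\|\nabla u\|_2^4/\|u\|_4^4$. A global solution can tend to infinity only if $p=3$, $a$ belongs to a sequence of resonant values, and $\lam$ is at least a threshold $\lam^*(a)$ given by a nonlinear eigenvalue problem. Under a nondegeneracy condition we prove the converse, and at the first resonance with $\lam>\lam^*(a)$ we find an open set of global, exponentially growing solutions. Outside the resonant range, we give a blow-up criterion at every energy level and show that global solutions are bounded for $p<p^*$, where $p^*>21/5$. For $p=3$ we also determine the rate and the limiting profiles of all solutions which become unbounded in finite time.
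\\[1ex]
\emph{AMS Subject Classification (2020)}: 35L20; 35L72; 35B40; 35B44.
\\[1ex]
\emph{Keywords}: Kirchhoff equation; blow-up; grow-up; a priori bound; nonlinear eigenvalue
\end{abstract}

\section{Introduction}

The subject of this paper is the Kirchhoff problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_{tt}-\big(a\int_\Omega|\nabla u|^2\dif x+b\big)\Delta u=\lam u+|u|^{p-1}u,& t>0,\ x\in\Omega,\\[1ex]
u(0)=u_0\in H^2(\Omega)\cap H_0^1(\Omega),\quad u_t(0)=u_1\in H^1_0(\Omega),\\[1ex]
u=0,& t\ge0,\ x\in\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^3$ is a smooth bounded domain, $a,b>0$, $p>1$ and $\lam\in\R$. Let $\Tm$ be the lifespan of a solution $u$. We say that
\begin{itemize}
\item $u$ is \emph{bounded} if $\|u_t\|_2+\|\nabla u\|_2$ is bounded on $[0,\Tm)$;
\item $u$ \emph{blows up} if $\Tm<\infty$, and $u$ \emph{explodes} if it blows up and is not bounded;
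\item $u$ \emph{grows up} if $\Tm=\infty$ and $\|\nabla u(t)\|_2\to\infty$ as $t\to\infty$.
\end{itemize}

\subsection{Background}

When $a=0$, \eqref{P} is a semilinear wave equation. Blow-up is then obtained by Levine's concavity method \cite{Le}. Cazenave \cite{C} proved that global solutions are bounded under a growth condition which reads $p\le3$ in dimension three; see Perrin \cite{Pe} for a recent extension to damped equations. Cazenave, Martel and Zhao \cite{CMZ} constructed solutions with a prescribed blow-up set.

When $a>0$, the local theory needs more regularity than the energy controls \cite{AP,IO}. Even without a source term, global existence in a bounded domain is, to our knowledge, known only for special classes of data, such as analytic or spectral gap data; see \cite{GG1}. Ghisi and Gobbino \cite{GG2} have recently announced blow-up for a forced abstract equation with a specially designed coefficient. Thus $\Tm<\infty$ is not known to imply explosion, and a bound in the energy space is not known to imply $\Tm=\infty$.

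Ikehata and Okazawa \cite{IO} studied blow-up for $p=3$, $\lam=0$ below the depth of the potential well. The work closest to ours is that of Chen, Sun, Xiu and Zhang \cite{CSXZ}. With $\lam_1$ and $\Lambda$ as in Section 1.2, they proved the following.

$\bullet$ All solutions are bounded if $p<3$; if $p=3$ and $a>1/\Lambda$; and if $p=3$, $a=1/\Lambda$ and $\lam<b\lam_1$ \cite[Theorems 2.2, 2.4]{CSXZ}.

$\bullet$ For $p=3$ and $a<1/\Lambda$, suitable data give $\Tm<\infty$ if $\lam<b\lam_1$. The same holds at low energy for $\lam$ slightly above $b\lam_1$, under a sign condition on the first eigenfunction \cite[Theorems 2.6, 2.8]{CSXZ}.

$\bullet$ For $p>3$, suitable data give $\Tm<\infty$; their energy is negative when $\lam>b\lam_1$ \cite[Theorem 2.10]{CSXZ}.

These are sufficient conditions. The blow-up proofs argue by contradiction from $\Tm=\infty$, so they do not produce an unbounded solution.

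\medskip
Our aim is to determine the parameters for which each behavior occurs. We find the exact range of explosion in every domain. For $p=3$ we show that the relevant threshold for $\lam$ is a number $\lam^*(a)>b\lam_1$, which is infinite except for a sequence of values of $a$. Below it every global solution is bounded. At and above it, under a nondegeneracy condition, some solutions grow up.

The results are stated in Section 2. Sections 3 and 4 prepare the cases $p=3$ and $p>3$. The theorems are proved in Section 5, and Section 6 shows that their hypotheses can be met.

\subsection{Notations and functional settings}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. Put $A=-\Delta$, $D=H^2(\Omega)\cap H_0^1(\Omega)$ and $f(u)=|u|^{p-1}u$. Let $\lam_1$ be the first eigenvalue of $A$ and $\Lambda=\min_{u\in H_0^1\setminus\{0\}}\|\nabla u\|_2^4/\|u\|_4^4$. Define
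\begin{gather*}
B(u)=b\|\nabla u\|_2^2-\lam\|u\|_2^2,\qquad Q(u)=a\|\nabla u\|_2^4-\|u\|_4^4,\\
J(u)=\frac a4\|\nabla u\|_2^4+\frac12B(u)-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad I(u)=(J'(u),u).
\end{gather*}
The equation is $u_{tt}+J'(u)=0$, and the energy $E=\frac12\|u_t\|_2^2+J(u)$ is conserved. Constants $C$ may depend on $\Omega,a,b,\lam,p$ and on an upper bound $E_0\ge0$ for $E$. We use the Gagliardo--Nirenberg and Agmon inequalities
\begin{equation}\label{GN}
\|u\|_{p+1}^{p+1}\le C\|u\|_2^{\frac{5-p}2}\|\nabla u\|_2^{\frac{3(p-1)}2}\quad(p\le5),\qquad \|u\|_\infty^2\le C\|\nabla u\|_2\|Au\|_2 .
\end{equation}

The threshold comes from the nonlinear eigenvalue problem of Perera and Zhang \cite{PZ}:
\begin{equation}\label{Z}
Z_a=\big\{\phi\in H_0^1:\ \|\phi\|_2=1,\ a\|\nabla\phi\|_2^2A\phi=\phi^3\big\},\qquad
\lam^*(a)=b\inf_{\phi\in Z_a}\|\nabla\phi\|_2^2,
\end{equation}
with $\inf\emptyset=+\infty$. The next proposition is proved in Section 3.1.

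\begin{prop}\label{pZ}
The values of $a$ for which $Z_a\ne\emptyset$ form a sequence $1/\Lambda=a_1>a_2>\cdots\to0$. For these \emph{resonant} values the infimum in \eqref{Z} is attained, and $\lam^*(a)>b\lam_1$. The set $Z_{1/\Lambda}$ consists of the $L^2$-normalized minimizers for $\Lambda$.
\end{prop}

Call $\phi\in Z_a$ \emph{nondegenerate} if $a\|\nabla\phi\|_2^2A-3\phi^2$ is injective on $D$. For resonant $a$ we sometimes assume
\begin{equation}\tag{ND}
\text{the infimum in \eqref{Z} is attained at some nondegenerate }\phi .
\end{equation}

We end this section with a linear lemma. Let $\cA$ be a positive definite self-adjoint operator with compact resolvent in a Hilbert space $X$. Let $c(t)>0$ be locally Lipschitz, and let $F(t)$ be continuous in $X$ and locally bounded in $D(\cA^{1/2})$. We consider solutions of $z''+c\cA z=F$ in $C(D(\cA))\cap C^1(D(\cA^{1/2}))\cap C^2(X)$, and put
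$$\cN_j^2=\|\cA^{j/2}z'\|^2+c\|\cA^{(j+1)/2}z\|^2,\qquad j=0,1 .$$

\begin{lem}\label{lin}
{\rm(a)} Suppose that $c'\ge0$ on $[0,\infty)$ and $\int_0^\infty\|\cA^{1/2}F\|\dif s<\infty$. Then exactly one solution has $\cN_1\to0$ as $t\to\infty$, and it satisfies $\cN_1(t)\le\int_t^\infty\|\cA^{1/2}F\|\dif s$.

{\rm(b)} Suppose that $tc'\le4c$ on $(0,t_0]$ and $\int_0^{t_0}s^{-2}\|\cA^{1/2}F\|\dif s<\infty$. Then exactly one solution has $\cN_1=o(t^2)$ as $t\to0$, and it satisfies $\cN_j(t)\le t^2\int_0^ts^{-2}\|\cA^{j/2}F\|\dif s$.
\end{lem}
\begin{proof}
Expansion in eigenvectors solves the Cauchy problem and gives
$$(\cN_j^2)'=c'\|\cA^{(j+1)/2}z\|^2+2(\cA^{j/2}F,\cA^{j/2}z').$$
Hence $\cN_j'\ge-\|\cA^{j/2}F\|$ in case (a), and $(t^{-2}\cN_j)'\le t^{-2}\|\cA^{j/2}F\|$ in case (b). These inequalities give uniqueness. They also show that the solutions with zero data at times $t_n\to\infty$, respectively $t_n\to0$, form a Cauchy sequence whose limit has the stated bounds.
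\end{proof}

\section{Main results}

We use the local theory of \cite{IO}, in the form stated in \cite[Section 2]{CSXZ}. Problem \eqref{P} has a unique maximal solution
$$u\in C([0,\Tm);D)\cap C^1([0,\Tm);H_0^1)\cap C^2([0,\Tm);L^2),$$
and $\|Au\|_2+\|\nabla u_t\|_2\to\infty$ as $t\to\Tm$ if $\Tm<\infty$. All solutions below belong to this class.

\subsection{Classification of the parameters}

\begin{thm}\label{T1}
Let $a,b>0$, $p>1$ and $\lam\in\R$.

{\rm(A)} An exploding solution exists if and only if $p>3$, or $p=3$ and $a<1/\Lambda$.

{\rm(B)} If some solution grows up, then $p=3$ and $\lam\ge\lam^*(a)$. Conversely, if $p=3$, $\lam\ge\lam^*(a)$ and {\rm(ND)} holds, then some solution grows up.

{\rm(C)} All solutions are bounded if $p<3$, or if $p=3$, $a\ge1/\Lambda$ and $\lam<\lam^*(a)$. In every other case there is an unbounded solution, provided that {\rm(ND)} holds when $(p,a)=(3,1/\Lambda)$.
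\end{thm}

The proviso in (C) is satisfied in a ball (Proposition \ref{ball}). The necessity in (B) comes from the following result, in which the energy is arbitrary.

\begin{thm}\label{T2}
There is an absolute constant $p^*\in(21/5,5)$ with the following property. Let $p>3$, or let $p=3$ and $\lam<\lam^*(a)$. For each $E_0\ge0$ there are $R,C>0$ such that every solution with $E\le E_0$ satisfies:

{\rm(i)} $\Tm<\infty$ if at some time
\begin{equation}\label{crit}
\|u\|_2\ge R\quad\text{and}\quad (u,u_t)\ge-\|u\|_2^2 .
\end{equation}

{\rm(ii)} If \eqref{crit} never holds, then $\|u(t)\|_2\le\max\{R,e^{-t}\|u_0\|_2\}$. If also $p<11/3$, then $u$ is bounded.

{\rm(iii)} If $\Tm=\infty$, then $\int_{t-1}^{t+1}(\|u_t\|_2^2+\|\nabla u\|_2^4)\dif s\le C$ for all large $t$. If also $p<p^*$, then $u$ is bounded and
$$\limsup_{t\to\infty}\big(\|u_t(t)\|_2+\|\nabla u(t)\|_2\big)\le C .$$
Moreover, for $p=3$ there is $E_*\in\R$ such that every solution with $E<E_*$ blows up.
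\end{thm}

\subsection{The asymptotically 4-linear case}

If $a$ is not resonant, Theorem \ref{T2} holds for all $\lam$. At a resonant value satisfying (ND), the next theorem shows that its range of $\lam$ is optimal.

\begin{thm}[Grow-up at resonance]\label{T3}
Let $p=3$, let $\phi\in Z_a$ be nondegenerate, and suppose that $\lam-b\|\nabla\phi\|_2^2=\kappa^2$ with $\kappa\ge0$.

{\rm(i)} If $\kappa>0$, every energy level $E\in\R$ contains a global solution such that
\begin{equation}\label{expo}
e^{-\kappa t}u(t)\to\ell\phi\ \text{ in }H_0^1\text{ as }t\to\infty,\quad\text{for some }\ell>0 .
\end{equation}

{\rm(ii)} If $\kappa=0$, every sufficiently high energy level contains a global solution such that $u(t)/t\to\ell\phi$ in $H_0^1$ for some $\ell>0$.

{\rm(iii)} If $\kappa>0$ and $a=1/\Lambda$, all data in a nonempty open subset of $D\times H_0^1$ give global solutions satisfying \eqref{expo}.
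\end{thm}

\begin{thm}[Self-similar explosion]\label{T4}
Let $p=3$, $a<1/\Lambda$ and $\lam\in\R$.

{\rm(i)} All data in a nonempty open subset of $D\times H_0^1$ give exploding solutions.

{\rm(ii)} Let $u$ be any exploding solution and $T=\Tm$. Then $(T-t)\|u(t)\|_2$ has a limit in $(0,\infty)$ as $t\to T$. Every sequence $t_n\to T$ has a subsequence along which
$$\big((T-t_n)u(t_n),\,(T-t_n)^2u_t(t_n)\big)\to(\Phi,\Phi)\quad\text{in }H_0^1\times L^2,$$
where $\Phi\neq0$ solves $2\Phi-a\|\nabla\Phi\|_2^2\Delta\Phi=\Phi^3$.
\end{thm}

\subsection{The 4-superlinear case}

\begin{thm}\label{T5}
Let $p>3$, $\beta=2/(p-1)$ and $k=(\beta(\beta+1))^{1/(p-1)}$. For all $a,b>0$, $\lam\in\R$ and every closed ball $\Gamma\subset\Omega$, there is a solution with $T=\Tm<\infty$ such that $(T-t)^\beta u(t)\to k\mathbf 1_\Gamma$ in $L^2$ as $t\to T$.
\end{thm}

Table 1 collects these results.

\begin{table}[ht]
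\centering
\caption{Behavior of the solutions of \eqref{P}}\medskip
\begin{tabular}{llccc}
\toprule
$p$ & Range of $a$, $\lam$ & Explosion & Grow-up & Global $\Rightarrow$ bounded\\
\midrule
$p<3$ & all & no & no & yes\\
\midrule
$p=3$ & $a\ge1/\Lambda$, $\lam<\lam^*(a)$ & no & no & yes\\
& $a=1/\Lambda$, $\lam\ge\lam^*(a)$ & no & yes, under (ND) & no, under (ND)\\
& $a<1/\Lambda$, $\lam<\lam^*(a)$ & yes & no & yes\\
& $a<1/\Lambda$, $\lam\ge\lam^*(a)$ & yes & yes, under (ND) & no, under (ND)\\
\midrule
$p>3$ & all & yes & no & yes, if $p<p^*$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comments on the results}

1. \emph{Comparison with \cite{CSXZ}.} The first assertion of Theorem \ref{T1}(C) is due to \cite{CSXZ}, except in the range $a=1/\Lambda$, $b\lam_1\le\lam<\lam^*(a)$. Theorem \ref{T2} replaces the restrictions $\lam<b\lam_1$ and $b\lam_1<\lam<b\lam_1+\delta$ of \cite[Theorems 2.6, 2.8]{CSXZ} by $\lam<\lam^*(a)$, and needs no condition on the first eigenfunction. Its constants come from compactness, so it does not reproduce the explicit energy levels of that paper. For $p>3$, part (i) is a routine variant of the concavity method, and the main new statement is (iii). We know of no earlier counterpart of Theorems \ref{T3}--\ref{T5} for \eqref{P}.

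2. \emph{Differences from the case $a=0$.} By \cite{C}, the cubic wave equation has no grow-up. For $a>0$, grow-up occurs and can be stable. In particular, Theorem \ref{T3}(iii) gives global existence on an open set of Sobolev data, in a bounded domain and without damping.

3. \emph{The exponent $21/5$.} The scaling $u\mapsto su(s^{(p-1)/2}t,s^{p-3}x)$ preserves the equation with $b=\lam=0$ and multiplies the integral in Theorem \ref{T2}(iii) by $s^{(21-5p)/2}$. So that integral is critical at $p=21/5$, and an extra argument is needed to pass this value.

4. \emph{Methods.} Besides the concavity method, we use polar variables like those of McGehee \cite{Mc} in celestial mechanics, Widman's hole-filling device \cite{W}, and an interpolation step in the spirit of \cite{CL}. The ansatz of Section 4 and its refinement by ordinary differential equations are taken from \cite{CMZ}. The additional difficulty here is that the wave speed is unknown and tends to infinity.

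5. \emph{What remains open.} We have not removed (ND), and we do not know whether global solutions are bounded for $p\ge p^*$. Nor do we decide whether a bounded solution can have $\Tm<\infty$.

\section{Structure of large solutions for $p=3$}

In this section $p=3$, so that $J=\frac14Q+\frac12B$.

\subsection{The resonant set}

\begin{proof}[Proof of Proposition \ref{pZ}]
Every $\phi\in Z_a$ satisfies $Q(\phi)=0$. Hence $a\le1/\Lambda$, and $\|\nabla\phi\|_2\le C$ by \eqref{GN}. The equation then bounds $Z_a$ in $D$, so $Z_a$ is compact in $H_0^1$. An eigenfunction of $A$ cannot lie in $Z_a$, since its square would be constant where it is nonzero. Thus the infimum is attained and $\lam^*(a)>b\lam_1$. If $a=1/\Lambda$, then $Q\ge0$, so every zero of $Q$ is a critical point. This identifies $Z_{1/\Lambda}$.

The map $\phi\mapsto\phi/(\sqrt a\|\nabla\phi\|_2)$ takes $Z_a$ onto the set of solutions of $A\varphi=\varphi^3$ with $\|\nabla\varphi\|_2^2=1/a$. Hence $a$ is resonant exactly when $1/(4a)$ is a critical value of $\frac12\|\nabla\varphi\|_2^2-\frac14\|\varphi\|_4^4$. These critical values are unbounded \cite{AR}. The functional is analytic and its Hessian is Fredholm. By Lyapunov--Schmidt reduction and the \L ojasiewicz gradient inequality, it is locally constant on its critical set. The critical points below any given level form a compact set, so only finitely many critical values lie below that level.
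\end{proof}

Fix a nondegenerate $\phi\in Z_a$. It is smooth up to the boundary. Put $c_\phi=a\|\nabla\phi\|_2^2$ and
$$L=c_\phi A+L_0,\qquad L_0h=2a(A\phi,h)A\phi-3\phi^2h .$$
Then $L$ is the Hessian of $Q/4$ at $\phi$. It is self-adjoint on $D$, bounded below, and has compact resolvent. The operator $L_0$ is bounded on $L^2$ and on $H_0^1$. We have
\begin{equation}\label{ker}
\ker L=\R\phi .
\end{equation}
Indeed, $L\phi=0$. If $Lh=0$, then $c_\phi A-3\phi^2$ annihilates $h-ac_\phi^{-1}(A\phi,h)\phi$, which must therefore vanish.

Let $M(h)=a\|\nabla h\|_2^2A\phi+2a(A\phi,h)Ah-3\phi h^2$. Then $(M(h),\phi)=(Lh,h)$, and
\begin{equation}\label{expJ1}
J'(\tau\phi+h)=\tau^2Lh+\tau M(h)+a\|\nabla h\|_2^2Ah-h^3+(bA-\lam)(\tau\phi+h).
\end{equation}
For $\tau\ge1$, $h\perp\phi$ and $\|\nabla h\|_2\le1$ we also have
\begin{equation}\label{expJ}
J(\tau\phi+h)=\frac{\tau^2}2\big((Lh,h)+B(\phi)\big)+\tau b(A\phi,h)+O\big(\tau\|\nabla h\|_2^3+\|\nabla h\|_2^2\big).
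\end{equation}

\subsection{Polar variables and compactness}

At times when $u\ne0$, put
$$r=\|u\|_2,\qquad\theta=\frac ur,\qquad w=r\theta_t=u_t-r'\theta,\qquad\mu=\frac{r'}r,\qquad\nu=\frac{r'}{r^2}=-\Big(\frac1r\Big)'.$$
Thus $w\perp u$ and $\|u_t\|_2^2=r'^2+\|w\|_2^2$. Conservation of energy and the identity $(rr')'=\|u_t\|_2^2-I(u)$ give
\begin{gather}
2\nu^2+2r^{-4}\|w\|_2^2+Q(\theta)=4Er^{-4}-2r^{-2}B(\theta),\label{en}\\
\mu'-\mu^2=r\nu'=3r^{-2}\|w\|_2^2+B(\theta)-4Er^{-2}.\label{vir}
\end{gather}
Let $E\le E_0$. By \eqref{GN}, $2\|u_t\|_2^2+a\|\nabla u\|_2^4\le4E_0+2|\lam|r^2+Cr\|\nabla u\|_2^3$. Hence, with $C_1=|\lam|+4E_0$ and some $C_0$,
\begin{equation}\label{apr}
\|\nabla u\|_2\le C_0r,\qquad|\nu|\le C_0,\qquad r\nu'\ge-C_1\qquad\text{whenever }r\ge1 .
\end{equation}
Put $s_0=1/(2C_0)$.

\begin{lem}\label{comp}
Let $u_n$ be solutions with energies $E_n\le E_0$, defined on $[t_n,t_n']$, where $r_n=\|u_n(t_n)\|_2\to\infty$ and $t_n'=t_n+s_0/r_n$. Suppose that $\nu_n(t_n)\to\bar\nu$ and $\limsup\nu_n(t_n')\le\bar\nu$. Then, along a subsequence, $\theta_n(t_n)\to\Theta$ in $H_0^1$ and $r_n^{-2}w_n(t_n)\to0$ in $L^2$, where
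$$\|\Theta\|_2=1,\qquad2\bar\nu^2\Theta+a\|\nabla\Theta\|_2^2A\Theta=\Theta^3 .$$
\end{lem}
\begin{proof}
By \eqref{apr}, $\frac23r_n\le r\le2r_n$ on $[t_n,t_n']$. There \eqref{vir} reads
$$\nu_n'=r^{-3}\big(3\|w_n\|_2^2+4(E_0-E_n)\big)+O(1/r_n),$$
and the first term is nonnegative. Integration shows that $\nu_n\to\bar\nu$ uniformly, that $E_n/r_n^4\to0$, and that $r_n^{-3}\int_{t_n}^{t_n'}\|w_n\|_2^2\dif t\to0$. By the Cauchy--Schwarz inequality, $\|\theta_n(t)-\theta_n(t_n)\|_2\to0$ uniformly on $[t_n,t_n']$. Pass to a subsequence with $\theta_n(t_n)\rightharpoonup\Theta$ in $H_0^1$. Then $\|\Theta\|_2=1$.

For $0\le s\le s_0$ let $v_n(s)=u_n(t_n+s/r_n)/r_n$ and $\varrho(s)=1/(1-\bar\nu s)$. The sequence $v_n$ is bounded in $L^\infty(H_0^1)$. By the previous paragraph, $v_n\to\varrho\Theta$ in $C(L^4)$ and $v_n'\to\bar\nu\varrho^2\Theta$ in $L^2(L^2)$. Conservation of energy now gives
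$$a\|\nabla v_n\|_2^4\to m\varrho^4\ \text{ in }L^1(0,s_0),\qquad m:=\|\Theta\|_4^4-2\bar\nu^2\ge0 .$$
We can therefore pass to the limit in $v_n''+(a\|\nabla v_n\|_2^2+br_n^{-2})Av_n=\lam r_n^{-2}v_n+v_n^3$, and obtain
$$2\bar\nu^2\Theta+\sqrt{am}\,A\Theta=\Theta^3 .$$
If $m=0$, then $\Theta$ takes at most three values, which is impossible for a nonzero element of $H_0^1$. So $m>0$, and testing with $\Theta$ gives $m=a\|\nabla\Theta\|_2^4$. Finally, \eqref{en} at time $t_n$ gives
$$a\|\nabla\theta_n(t_n)\|_2^4+2r_n^{-4}\|w_n(t_n)\|_2^2\to m=a\|\nabla\Theta\|_2^4 .$$
Both strong convergences follow by weak lower semicontinuity.
\end{proof}

\subsection{Persistence of regularity}

The next lemma says that a solution cannot lose regularity while its velocity is almost a positive multiple of its position.

\begin{lem}\label{reg}
For every $K_0>0$ there are $\eps\in(0,1]$ and $K>0$ with the following property. Suppose that
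\begin{equation}\label{data}
E<0,\qquad\|u_0\|_2>1,\qquad\|Au_0\|_2<K_0\|u_0\|_2,\qquad\|\nabla u_1\|_2<K_0\|u_0\|_2^2,
\end{equation}
and that $\|w\|_2\le\eps r'$ on $[0,\Tm)$. Then $\|Au\|_2\le Kr$ on $[0,\Tm)$, and $u$ is either global or exploding.
\end{lem}
\begin{proof}
We have $r'\ge0$, so \eqref{apr} applies with $E_0=0$. The coefficient $c=b+a\|\nabla u\|_2^2$ is comparable to $r^2$. Put
$$g=\frac{\lam u+u^3}c,\qquad Y^2=\frac{\|\nabla u_t\|_2^2}c+\|Au-g\|_2^2 .$$
Then $g\in C^1(L^2)$, $\|g\|_2\le Cr$ and $u_{tt}=-c(Au-g)$. Hence
\begin{equation}\label{Y}
(Y^2)'=-c'c^{-2}\|\nabla u_t\|_2^2-2(Au-g,g_t).
\end{equation}
To justify this, project on finitely many eigenfunctions of $A$ and pass to the limit in the integrated identity.

Let $K>K_0$ and $\eps=\min\{1,1/K,\lam_1/K\}$. The constants $C$ below do not depend on $K$. Consider an interval $[0,t]$ on which $\|Au\|_2\le Kr$. Since $c'=2a\big(r'\|\nabla u\|_2^2/r+(Au,w)\big)$ and $|(Au,w)|\le K\eps rr'$, we have $0\le c'\le Crr'$ there. By \eqref{GN},
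$$\|u^2u_t\|_2\le\frac{r'}r\|u\|_6^3+\|u\|_\infty^2\|w\|_2\le C(1+K\eps)r^2r'\le Cr^2r' .$$
Thus $\|g_t\|_2\le Cr'$, and \eqref{Y} gives $Y\le Y(0)+Cr$. Consequently $Y+\|Au\|_2\le C_2(1+K_0)r$ on $[0,t]$, with $C_2\ge1$ independent of $K$. Take $K=2C_2(1+K_0)$. By continuity the estimate then holds on $[0,\Tm)$. It bounds $\|Au\|_2+\|\nabla u_t\|_2$ in terms of $r$, so $\Tm<\infty$ forces $r\to\infty$.
\end{proof}

\section{Approximate exploding solutions for $p>3$}

In this section the singular time is $t=0$, and $0<t\le1$. Let $\beta,k,\Gamma$ be as in Theorem \ref{T5}, and put $\delta=1-\beta$. Note that $\delta>0$ because $p>3$.

\subsection{A class of symbols}

We may assume that $\Gamma=\{|x|\le d_0\}$. Choose $d_0<d_1<d_2$ so that $\Gamma'=\{|x|<d_2\}$ has closure in $\Omega$. Let $\alpha=0$ on $\Gamma$ and $\alpha=e^{-1/(|x|-d_0)}$ outside. Let $\chi$ be smooth, with $0<\chi\le1$ in $\Gamma'$, $\chi=0$ outside $\Gamma'$, $\chi=1$ for $|x|\le d_1$, and $\chi=e^{-1/(d_2-|x|)}$ in $\Gamma'$ near its boundary. For every multi-index $i$ and every $\eta\in(0,1)$,
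$$|\partial^i\alpha|\le C_{i,\eta}\alpha^{1-\eta},\qquad|\partial^i\chi|\le C_{i,\eta}\chi^{1-\eta}\qquad\text{in }\Gamma'.$$
Put
$$\rho=t+\alpha(x),\qquad\xi=t/\rho,\qquad U_0=k\chi\rho^{-\beta}.$$
Let $S^{s,n}$ be the space of functions on $(0,1]\times\Gamma'$ whose $x$-derivatives of all orders are continuous and satisfy
$$|\partial_x^iv|\le C_{i,\eta}(t\chi)^{-\eta}\xi^s\rho^n\qquad\text{for all }i\text{ and all }\eta>0 .$$
These spaces shrink as $s$ or $n$ increases, they are stable under $\partial_x$, and the indices add under multiplication. We have $t^s\in S^{s,s}$, $\rho^n\in S^{0,n}$ and $\partial^i\chi/\chi\in S^{0,0}$. Also $\chi^{p-1}-1\in S^{0,n}$ for every $n$, because $\rho$ is bounded below where $\chi\ne1$.

Linearizing $U_{tt}=U^p$ at $k\rho^{-\beta}$ leads to the operator
$$\mathcal Dh=t^2\rho^\beta(\rho^{-\beta}h)_{tt}-pk^{p-1}\xi^2h=t^2\rho^{2\beta+1}\partial_t\big(\rho^{-2\beta-2}\partial_t(\rho h)\big),$$
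where we used $pk^{p-1}=(\beta+1)(\beta+2)$.

\begin{lem}\label{inv}
Suppose that {\rm(a)} $0<s\le1$ and $0<n\le2\beta+2$, or {\rm(b)} $s>1$ and $n>2\beta+2$. For each $g\in S^{s,n}$ there is $h$ with $\mathcal Dh=g$ and $h,\,th_t\in S^{s,n}$.
\end{lem}
\begin{proof}
Both $\xi$ and $\rho$ are nondecreasing in $t$. Let $v\in S^{s',n'}$. If $s',n'\le0$, it follows that $\int_t^1v\dif t/t\in S^{s',n'}$. If $s',n'>0$, then $\xi^{s'}\rho^{n'}$ is $t^{\min\{s',n'\}}$ times a nondecreasing function, so $\int_0^tv\dif t/t\in S^{s',n'}$.

Take $t_*=1$ in case (a) and $t_*=0$ in case (b), and define
$$H=\int_{t_*}^t\frac{g}{t\rho^{2\beta+1}}\,\frac{\dif t}t\in S^{s-1,n-2\beta-2},\qquad h=\frac1\rho\int_0^tt\rho^{2\beta+2}H\,\frac{\dif t}t\in S^{s,n}.$$
Then $\mathcal Dh=g$ and $th_t=-\xi h+t\rho^{2\beta+1}H\in S^{s,n}$.
\end{proof}

\subsection{The refined ansatz}

\begin{prop}\label{app}
Fix $N>0$. For each continuous $c$ on $(0,1]$ with $0\le c\le t^{\delta-2}$ there is $U=U[c]\in C(D)\cap C^1(H_0^1)\cap C^2(L^2)$ such that the error $\mathcal E=U_{tt}+cAU-\lam U-f(U)$ takes values in $H_0^1$, and
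\begin{equation}\label{appest}
\|U-U_0\|_{W^{1,\infty}}+t\|\partial_t(U-U_0)\|_{W^{1,\infty}}\le Ct^{-\beta+\delta/2},\qquad\|\nabla\mathcal E\|_2\le Ct^N .
\end{equation}
The constant does not depend on $c$. If $c_j\to c$ pointwise in this class, then for each $t$ the corresponding $U(t)$ converge in $H_0^1$ and the $\mathcal E(t)$ converge in $L^2$.
\end{prop}
\begin{proof}
Let $\mathcal T(v)$ be the Taylor polynomial of $f(1+v)$ at $v=0$, of a degree $m\ge p$ with $m\delta>N+3$. For all real $v$,
\begin{equation}\label{tay}
|f(1+v)-\mathcal T(v)|\le C|v|^{m+1},\qquad|f'(1+v)-\mathcal T'(v)|\le C|v|^m .
\end{equation}
For $U=U_0(1+v)$ a computation gives
$$t^2U_0^{-1}\big(U_{tt}+cAU-\lam U-U_0^p\mathcal T(v)\big)=\mathcal Dv-\mathcal R(v),$$
$$\mathcal R(v)=t^2c\,U_0^{-1}\Delta\big(U_0(1+v)\big)+\lam t^2(1+v)+k^{p-1}\xi^2\big(\chi^{p-1}\mathcal T(v)-1-pv\big).$$
Since $t^2c\in S^{\delta,\delta}$, we have $\mathcal R(0)\in S^{\delta,\delta}$ and
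\begin{equation}\label{gain}
\mathcal R(v+h)-\mathcal R(v)\in S^{s+\delta,n+\delta}\qquad\text{for }v\in S^{\delta,\delta},\ h\in S^{s,n},\ s,n\ge\delta .
\end{equation}

Start from $v_0=0$. Given $v_j$, put $g_j=\mathcal R(v_j)-\mathcal Dv_j$, solve $\mathcal Dh_j=g_j$ by Lemma \ref{inv}, and let $v_{j+1}=v_j+h_j$. Then $g_{j+1}=\mathcal R(v_{j+1})-\mathcal R(v_j)$, so by \eqref{gain} each step raises both indices of $g_j$ by $\delta$. At first we use case (a), lowering the indices to $1$ and $2\beta+2$ whenever they exceed these values. After finitely many steps $g_j\in S^{1,2\beta+2}$. One more step gives $g_{j+1}\in S^{1+\delta,2\beta+2+\delta}$, and from then on case (b) applies. We stop at a function $v$ with $v,tv_t\in S^{\delta,\delta}$ and $g=\mathcal R(v)-\mathcal Dv\in S^{N+3,N+3}$.

Extend $U=U_0(1+v)$ by zero outside $\Gamma'$. The factor $\chi$ in $U_0$ absorbs all losses $\chi^{-\eta}$, so the extension has the stated regularity. We have
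$$\mathcal E=-t^{-2}U_0g-U_0^p\big(f(1+v)-\mathcal T(v)\big).$$
Since $p\beta=\beta+2<3$, \eqref{appest} follows from \eqref{tay}. Only the bound $t^2c\le t^\delta$ was used, so all estimates are uniform in $c$. The last assertion follows by dominated convergence in the finitely many integrals which define $v$.
\end{proof}

\section{Proofs of main results}

\subsection{The blow-up criterion and bounds for global solutions}

\noindent{\bf Proof of Theorem \ref{T2}.} We keep the notation $r=\|u\|_2$, $\mu=r'/r$ for all $p$.

\emph{Step} 1. We claim that there are $R_0,\delta_0>0$ such that every \emph{global} solution with $E\le E_0$ satisfies
\begin{equation}\label{ric}
\mu'\ge\mu^2+\delta_0\qquad\text{whenever }r\ge R_0\text{ and }\mu\ge-1 .
\end{equation}

Let $p>3$, and put $\cK=\|u_t\|_2^2+a\|\nabla u\|_2^4+\|u\|_{p+1}^{p+1}$. Adding $\frac{p+5}2\big(\frac12\|u_t\|_2^2+J(u)-E\big)=0$ to $\|u_t\|_2^2-I(u)$, we get
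\begin{equation}\label{vir2}
(rr')'=\|u_t\|_2^2-I(u)\ge3\|u_t\|_2^2+\frac{p-3}{2p+2}\cK-C(1+r^2).
\end{equation}
Since $\mu'=r^{-2}(rr')'-2\mu^2$, $\|u_t\|_2\ge|r'|$ and $\cK\ge a\lam_1^2r^4$, this proves \eqref{ric}.

Let $p=3$. By \eqref{vir} and \eqref{apr}, $\mu'\ge\mu^2-C_1$ when $r\ge1$. If $\mu>\sqrt{C_1}$ at such a time, then $r$ and $\mu$ increase afterwards and $\mu$ becomes infinite in finite time. So a global solution has $\nu\le\sqrt{C_1}/r$ whenever $r\ge1$.

Take $0<\delta_0<\lam^*(a)-\lam$, and suppose that \eqref{ric} fails for every $R_0$. By \eqref{vir} there are global solutions $u_n$ and times $t_n$ with
$$r_n\to\infty,\qquad\nu_n(t_n)\ge-1/r_n,\qquad\limsup B(\theta_n(t_n))\le\delta_0 .$$
The upper bound on $\nu$ shows that Lemma \ref{comp} applies with $\bar\nu=0$. It yields $\Theta\in Z_a$ with $B(\Theta)\le\delta_0$. But $B\ge\lam^*(a)-\lam$ on $Z_a$, a contradiction.

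\emph{Step} 2: \emph{proof of} (i), (ii) \emph{and the case $p=3$}. Put $R=R_0e^{\pi/\sqrt{\delta_0}}$, and suppose that a global solution satisfies \eqref{crit} at $t_0$. By \eqref{ric} and continuity, $\mu\ge-1$ and $r\ge Re^{t_0-t}\ge R_0$ on $[t_0,t_0+\pi/\sqrt{\delta_0}]$. Then $\arctan(\mu/\sqrt{\delta_0})$ increases by at least $\pi$ on this interval, which is absurd. This proves (i).

If \eqref{crit} never holds, then $r'<-r$ whenever $r\ge R$, which gives the bound on $r$ in (ii). For $p<11/3$ the power of $\|\nabla u\|_2$ in \eqref{GN} is less than $4$. So $J$ is bounded below on $L^2$-balls, and $\|u_t\|_2+\|\nabla u\|_2$ is bounded in terms of $r$ and $E_0$. This proves (ii).

By (i) and (ii), a global solution has $r\le R$ for large $t$. For $p=3$ this gives (iii). It also gives the last assertion of the theorem, with $E_*=\inf\{J(v):\|v\|_2\le R\}\le0$ and $R$ corresponding to $E_0=0$.

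\emph{Step} 3: \emph{integral bounds for $p>3$}. Let $u$ be global, and let $t$ be so large that $r\le R$ on $[t-2,\infty)$. Put $\Psi(h)=\int_{t-h}^{t+h}\cK\dif s$. Multiply \eqref{vir2} by a fixed cut-off which is supported in $(t-2,t+2)$ and equals $1$ on $[t-1,t+1]$. Integrating by parts twice gives $\Psi(1)\le C$, which is the first part of (iii).

We next show that, for an absolute constant $\gamma\in(0,1)$,
\begin{equation}\label{mor}
\Psi(h)\le Ch^\gamma\qquad\text{for }0<h\le1,\quad\text{if }4\le p\le5 .
\end{equation}
Let $h\le1/2$. Choose $t_-\in[t-2h,t-h]$ and $t_+\in[t+h,t+2h]$ with
$$h\big(\cK(t_-)+\cK(t_+)\big)\le\Psi(2h)-\Psi(h).$$
Put $g=u(t_-)$ and $\cK_\pm=\cK(t_\pm)$. By H\"older's and Young's inequalities,
$$|(J'(u),g)|\le\cK^{\frac34}\cK_-^{\frac14}+\cK^{\frac p{p+1}}\cK_-^{\frac1{p+1}}+C(\cK\cK_-)^{\frac14}+C\le\frac{\cK}{20}+C_*\cK_-+C,$$
where $C_*$ is absolute. Since $(p-3)/(2p+2)\ge1/10$, \eqref{vir2} gives
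$$(u_t,u-g)'=\|u_t\|_2^2-I(u)+(J'(u),g)\ge\frac{\cK}{20}-C_*\cK_--C .$$
Integrate over $[t_-,t_+]$ and put $Y=\int_{t_-}^{t_+}\cK\dif s$. As $\|u(t_+)-g\|_2^2\le4hY$, we obtain
$$\frac Y{20}\le(4h\cK_+Y)^{1/2}+4C_*h\cK_-+Ch .$$
Therefore $\Psi(h)\le Y\le C_{**}\big(\Psi(2h)-\Psi(h)\big)+Ch$, with an absolute constant $C_{**}>1$. Define $\gamma$ by $2^{-\gamma}=C_{**}/(1+C_{**})$. Then $\Psi(h)\le2^{-\gamma}\Psi(2h)+Ch$, and iteration proves \eqref{mor}. We set
$$p^*=\frac{21-\gamma}{5-\gamma}\in\Big(\frac{21}5,\,5\Big).$$

\emph{Step} 4: \emph{the pointwise bound for $3<p<p^*$}. If $p<4$, read $\gamma=0$ in this step; the estimate in \eqref{mor} is then trivially true. Let $X=\cK(t)$. For $h\le1$ there is $t_1\in[t-h,t+h]$ with
$$\cK(t_1)\le Ch^{\gamma-1},\qquad\|u(t)-u(t_1)\|_2^2\le Ch^{1+\gamma}.$$
Conservation of energy gives
$$X\le C+C\|u(t)\|_{p+1}^{p+1}\le C+C\cK(t_1)+C\|u(t)-u(t_1)\|_{p+1}^{p+1}.$$
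Let $C'$ be a large constant. If $X\ge C'$, take $h=(C'/X)^{1/(1-\gamma)}$, so that the middle term is at most $X/2$. By \eqref{GN},
$$X\le C+CX^\vartheta,\qquad\vartheta=\frac{3(p-1)}8-\frac{(5-p)(1+\gamma)}{4(1-\gamma)} .$$
We have $\vartheta<1$ exactly when $p<(21-\gamma)/(5-\gamma)$. Hence $X\le C$. \hfill$\Box$

\subsection{The asymptotically 4-linear case}

\noindent{\bf Proof of Theorem \ref{T3} (i), (ii).} We use $\tau=(u,\phi)$ as the independent variable. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\phi^\perp$.

\emph{Step} 1: \emph{an approximate orbit}. Define $\phi_1,\phi_2\in D\cap\phi^\perp$ by
$$L\phi_1=-(bA-\lam+\kappa^2)\phi,\qquad L\phi_2=-M(\phi_1)-(bA-\lam+\kappa^2)\phi_1 .$$
By \eqref{ker}, we must check that the right sides are orthogonal to $\phi$. For the first this is the definition of $\kappa$. For the second it follows from
\begin{equation}\label{solv}
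(M(\phi_1),\phi)=(L\phi_1,\phi_1)=-b(A\phi,\phi_1).
\end{equation}
The equations show in turn that $A\phi_1,A\phi_2\in H_0^1$. Put $W=\tau^{-1}\phi_1+\tau^{-3}\phi_2$ and $U=\tau\phi+W$. By \eqref{expJ1},
\begin{equation}\label{res}
J'(U)+\kappa^2U=O(\tau^{-3})\quad\text{in }H_0^1 .
\end{equation}

\emph{Step} 2: \emph{reduction}. Let $P_0$ be a large constant. Choose $e_0\in\R$ and a large $\tau_0\ge|e_0|$ with $\kappa^2\tau_0^2+e_0\ge P_0$. Every $e_0$ is admissible if $\kappa>0$, and every $e_0\ge P_0$ is admissible if $\kappa=0$. The constants in Steps 2 and 3 do not depend on $P_0,e_0,\tau_0$.

Let $\mathcal S$ be the set of maps $z:[\tau_0,\infty)\to D\cap\phi^\perp$, Lipschitz with values in $H_0^1$, such that
$$\|Az\|_2\le\tau^{-2},\qquad\|\nabla z_\tau\|_2\le\tau^{-1}\ \text{ a.e.}$$
This set is convex, and it is compact for locally uniform convergence in $H_0^1$. For $z\in\mathcal S$ put
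$$\omega=c_\phi^{-1}\big(b+a\|\nabla(U+z)\|_2^2\big),\qquad G=J'(U+z)+\kappa^2U-\omega Lz .$$
Then $\omega=\tau^2+O(1)$ and $\omega_\tau=2\tau+O(1)>0$. The terms containing $Az$ cancel in $G$:
$$G=J'(U)+\kappa^2U+a\big(2(AU,z)+\|\nabla z\|_2^2\big)AU-\lam z-3U^2z-3Uz^2-z^3-\omega L_0z .$$
The terms of size $\tau^2z$ add up to $(\tau^2-\omega)L_0z$. With \eqref{res} this gives $G\in H_0^1$ and $\|\nabla G\|_2\le C\tau^{-2}$. Define
$$P=\kappa^2\tau^2+e_0+2\int_\tau^\infty(G,\phi)\dif\tau,\qquad F=\kappa^2W-PW_{\tau\tau}-\tfrac12P_\tau W_\tau-\Pi G .$$
Then $P_0/2\le P\le C\tau^2$ and $|P_\tau|\le C\tau$. The terms $\kappa^2\tau^{-1}\phi_1$ cancel in $F$, so $\|\nabla F\|_2\le C\tau^{-2}$.

Introduce the time $t=\int_{\tau_0}^\tau P^{-1/2}\dif\tau$. It ranges over $[0,\infty)$, and $\partial_t^2=P\partial_\tau^2+\frac12P_\tau\partial_\tau$. By the choice of $P$, the function $u=U+z$ satisfies the $\phi$-component of $u_{tt}+J'(u)=0$. It satisfies the other component exactly when $\tilde z=z$ solves
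\begin{equation}\label{zeq}
\tilde z_{tt}+\omega L\tilde z=F .
\end{equation}

\emph{Step} 3: \emph{the fixed point}. Split $\phi^\perp=X_+\oplus X_-$ into the positive and negative spectral subspaces of $L$. The space $X_-$ is finite dimensional. On $X_+$ the norms $\|L^{1/2}\cdot\|_2$ and $\|L\cdot\|_2$ are equivalent to $\|\nabla\cdot\|_2$ and $\|A\cdot\|_2$. Since $\omega$ increases, Lemma \ref{lin}(a) solves the $X_+$-part of \eqref{zeq} with
\begin{equation}\label{plus}
\|\nabla\partial_t\tilde z_+\|_2+\tau\|A\tilde z_+\|_2\le C\int_\tau^\infty s^{-2}P^{-1/2}\dif s\le CP_0^{-1/2}\tau^{-1}.
\end{equation}

An eigencomponent in $X_-$ satisfies $\zeta_{tt}-l\omega\zeta=O(\tau^{-2})$ with $l>0$. Since $\partial_t^2\tau^{-4}=O(\tau^{-4})$, we have $(l\omega-\partial_t^2)\tau^{-4}\ge\frac l2\tau^{-2}$. By the maximum principle there is a unique bounded solution which vanishes at $t=0$, and it satisfies $|\zeta|\le C\tau^{-4}$. The equation gives $|\zeta_{tt}|\le C\tau^{-2}$, and interpolation on $[t,t+1]$ gives $|\zeta_t|\le C\tau^{-2}$.

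For large $P_0$ and $\tau_0$ these bounds show that $\tilde z\in\mathcal S$. The map $z\mapsto\tilde z$ is continuous. Indeed, if $z_n\to z$ in $\mathcal S$, then $\omega$, $P$, $t(\tau)$ and $F$ (in $L^2$) converge locally uniformly. Any limit point of $\tilde z_n$ solves \eqref{zeq} mode by mode and inherits the above bounds and initial conditions, which determine it uniquely. The Schauder--Tychonoff theorem gives a fixed point, and $u=U+z$ is a global solution of \eqref{P}.

\emph{Step} 4: \emph{asymptotics}. We have $u=\tau\phi+O(\tau^{-1})$ in $D$ and $\tau_t^2=\kappa^2\tau^2+e_0+O(\tau^{-1})$. If $\kappa>0$, then $(\log\tau)_t=\kappa+O(\tau^{-2})$, which gives \eqref{expo}. If $\kappa=0$, then $\tau/t\to\sqrt{e_0}$. By Step 3, $\|u_t\|_2^2=P+o(1)$. Letting $t\to\infty$ in \eqref{expJ} and using \eqref{solv}, we find $2E=e_0-(L\phi_1,\phi_1)$. This gives the stated energy levels. \hfill$\Box$

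\medskip
\noindent{\bf Proof of Theorem \ref{T3} (iii).} Now $Q\ge0=Q(\phi)$, so $L\ge0$. By \eqref{ker}, there is $c_0>0$ with $(Lh,h)\ge c_0\|\nabla h\|_2^2$ for $h\perp\phi$. Write $u=\tau\phi+h$ with $h\perp\phi$, and put $m=\tau'/\tau$. As long as $\tau\ge1$ and $\|\nabla h\|_2\le1$, \eqref{expJ1} and \eqref{expJ} give
\begin{gather}
m^2+\tau^{-2}\|h_t\|_2^2+(Lh,h)=\kappa^2+2E\tau^{-2}+O(\tau^{-1}),\label{s1}\\
m'=\kappa^2-m^2-(Lh,h)+O(\tau^{-1})=\tau^{-2}\big(\|h_t\|_2^2-2E\big)+O(\tau^{-1}),\label{s2}\\
\tau^{-2}(h_{tt},h)=-(Lh,h)+O(\tau^{-1}),\label{s3}
\end{gather}
with constants independent of the solution.

Let $K_0=1+\|A\phi\|_2+\kappa\|\nabla\phi\|_2$, and take $\eps$ from Lemma \ref{reg}. Choose $\sigma>0$ small and then $R_1$ large. Let $\mathcal O_1$ be the open set of data satisfying \eqref{data} and
$$\tau(0)>R_1,\qquad m(0)>\sqrt{\kappa^2-\sigma},\qquad\|\nabla h(0)\|_2<1 .$$
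It is nonempty by Proposition \ref{nonempty}.

For such data, consider the maximal interval starting at $0$ on which $m>0$ and $\|\nabla h\|_2<1$. There $\tau>R_1$, and $m'\ge-C/\tau$ by \eqref{s2} and $E<0$. So $m^2-2C/\tau$ is nondecreasing. Together with \eqref{s1}, this gives
\begin{equation}\label{s4}
m^2\ge\kappa^2-2\sigma,\qquad\tau^{-2}\|h_t\|_2^2+c_0\|\nabla h\|_2^2\le3\sigma .
\end{equation}
For small $\sigma$, the interval is therefore all of $[0,\Tm)$. By \eqref{s4} and $r\ge\tau>R_1$,
$$\|u_t-mu\|_2=\|h_t-mh\|_2\le\tfrac\eps2mr .$$
Hence $\|w\|_2\le\frac\eps2mr$ and $r'\ge\frac12mr$, so Lemma \ref{reg} applies. By \eqref{s1}, $m$ is bounded, so $u$ does not explode. Thus $\Tm=\infty$.

Finally, \eqref{s2}--\eqref{s4} give
$$\big(2m-\tau^{-2}(h,h_t)\big)'=\kappa^2-m^2+O(\tau^{-1}),$$
where the constant may now depend on $E$. The bracket is bounded and $1/\tau$ is integrable. Also $\kappa^2-m^2\ge-C/\tau$ by \eqref{s1}. It follows that $\int_0^\infty|\kappa-m|\dif t<\infty$. So $e^{-\kappa t}\tau$ has a positive limit, which proves \eqref{expo}. \hfill$\Box$

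\medskip
\noindent{\bf Proof of Theorem \ref{T4}.} (i) By \eqref{GN}, $Q$ attains its minimum on $\{\|\theta\|_2=1\}$ at some $\Theta_0$. The Euler--Lagrange equation gives $\Theta_0\in D$. Since $a<1/\Lambda$, we can write $Q(\Theta_0)=-2\nu_0^2$ with $\nu_0>0$.

Let $K_0=1+\|A\Theta_0\|_2+\nu_0\|\nabla\Theta_0\|_2$, and take $\eps$ from Lemma \ref{reg}. Choose $\sigma>0$ with $3\sigma\le\eps^2(\nu_0^2-2\sigma)$. Let $\mathcal O_2$ be the open set of data satisfying \eqref{data} and
$$|\lam|<\sigma r(0)^2,\qquad\nu(0)>\sqrt{\nu_0^2-\sigma}.$$
It is nonempty by Proposition \ref{nonempty}.

By \eqref{vir}, $(\nu^2-|\lam|r^{-2})'=2\nu(\nu'+|\lam|/r)\ge0$ while $\nu>0$. Hence $\nu\ge\sqrt{\nu_0^2-2\sigma}$ on $[0,\Tm)$. Since $(1/r)'=-\nu$, we get $\Tm<\infty$. By \eqref{en},
$$r^{-4}\|w\|_2^2\le\nu_0^2-\nu^2+|\lam|r^{-2}\le3\sigma\le\eps^2\nu^2 .$$
So $\|w\|_2\le\eps r'$, and $u$ explodes by Lemma \ref{reg}.

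(ii) The energy norm is bounded in terms of $r$, so $r$ is unbounded. By \eqref{apr}, $y=1/r$ satisfies $|y'|\le C_0$ where $y\le1$. Hence $y(t)\le C_0(T-t)$ near $T$. There $\nu$ is bounded and $\nu'\ge-C_1y$, so $\nu$ has a limit $\bar\nu$, and $y/(T-t)\to\bar\nu\ge0$.

If $\bar\nu=0$, integrating $y''\le C_1y$ twice from $T$ gives $y(t)\le C_1(T-t)^2\sup_{[t,T)}y$. This is impossible for all $t$ near $T$, since $y>0$. Thus $(T-t)r\to1/\bar\nu\in(0,\infty)$.

If $t_n\to T$, then $t_n+s_0y(t_n)\le(t_n+T)/2<T$. So Lemma \ref{comp} applies with $u_n=u$. Since $u_t=\nu r^2\theta+w$, the conclusion holds with $\Phi=\Theta/\bar\nu$. \hfill$\Box$

\subsection{The 4-superlinear case}

\noindent{\bf Proof of Theorem \ref{T5}.} We use the notation of Section 4. Put $C_p=p(2k)^{p-1}+1$, and fix $N\ge3+C_p\max\{1,b^{-1/2}\}$ in Proposition \ref{app}. For small $t_0$, let $\mathcal S$ be the set of locally Lipschitz maps $(c,z):(0,t_0]\to\R\times H_0^1$ such that $z(t)\in D$ and
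\begin{gather*}
b\le c\le t^{\delta-2},\qquad|tc'|\le4c,\\
\|z\|_2\le t^{N+1},\qquad\|\nabla z\|_2\le t^N,\qquad\|Az\|_2\le t^{N-1},\qquad\|\nabla z_t\|_2\le t^{N-1}.
\end{gather*}
This set is nonempty, convex, and compact for locally uniform convergence. Given $(c,z)\in\mathcal S$, extend $c$ to $(t_0,1]$ by $c(t_0)(t/t_0)^{\delta-2}$, let $U=U[c]$, and put
$$\tilde c=b+a\|\nabla(U+z)\|_2^2,\qquad F=\lam z+f(U+z)-f(U)-\mathcal E .$$
All estimates below are uniform in $(c,z)$ and $t_0$.

The definition of $U_0$ gives $\|\nabla U_0\|_\infty\le Ct^{-\beta-\delta/4}$ and $|t\partial_t\nabla U_0|\le(\beta+1)|\nabla U_0|+C$. Since $U_0=kt^{-\beta}$ on $\Gamma$, Poincar\'e's inequality gives $\|\nabla U_0\|_2\ge t^{-\beta}/C$. By \eqref{appest}, as $t\to0$,
$$\tilde c=(a+o(1))\|\nabla U_0\|_2^2\le Ct^{-2\beta-\delta/2},\qquad|t\tilde c'|\le(2\beta+2+o(1))\tilde c .$$
Now $\delta-2=-2\beta-\delta$ and $\beta<1$. So $\tilde c$ satisfies the conditions imposed on $c$ if $t_0$ is small.

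For small $t$ we have $|U|+|z|\le2kt^{-\beta}$. Hence
\begin{align*}
|f(U+z)-f(U)|&\le(C_p-1)t^{-2}|z|,\\
|\nabla(f(U+z)-f(U))|&\le(C_p-1)t^{-2}|\nabla z|+Ct^{-2-\delta/4}|z| .
\end{align*}
Thus $F\in H_0^1$, $\|F\|_2\le C_pt^{N-1}$ and $\|\nabla F\|_2\le C_pt^{N-2}$ if $t_0$ is small. Lemma \ref{lin}(b) gives a solution of $\tilde z_{tt}+cA\tilde z=F$ with
$$\cN_0\le\frac{C_p}{N-2}\,t^N,\qquad\cN_1\le\frac{C_p}{N-3}\,t^{N-1}.$$
By the choice of $N$, and since $\|\tilde z\|_2\le\int_0^t\cN_0\dif s$, we get $(\tilde c,\tilde z)\in\mathcal S$.

The map $(c,z)\mapsto(\tilde c,\tilde z)$ is continuous. Indeed, $\mathcal S$ is compact, and limit points of images are identified by the last assertion of Proposition \ref{app} and the uniqueness in Lemma \ref{lin}(b). The Schauder--Tychonoff theorem gives a fixed point. Then $U+z$ solves the equation in \eqref{P} on $(0,t_0]$, and $t^\beta(U+z)\to k\mathbf1_\Gamma$ in $L^2$ as $t\to0$. The required solution is $u(t)=(U+z)(t_0-t)$. \hfill$\Box$

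\subsection{The classification}

\noindent{\bf Proof of Theorem \ref{T1}.} If $p<3$, then $J$ is coercive on $H_0^1$, so all solutions are bounded, as shown in \cite{CSXZ}. If $p=3$ and $a\ge1/\Lambda$, then $Q\ge0$ and
\begin{equation}\label{last}
\|u_t\|_2^2+b\|\nabla u\|_2^2\le2E+|\lam|\|u\|_2^2 .
\end{equation}
Gronwall's lemma then excludes explosion. Together with Theorems \ref{T4} and \ref{T5}, this proves (A). Part (B) follows from Theorems \ref{T2}(iii) and \ref{T3}.

For (C), let $p=3$, $a\ge1/\Lambda$, and suppose that $u$ is unbounded. By \eqref{last}, $r(t_n)\to\infty$ along some sequence. By \eqref{apr} we may assume that $\theta(t_n)\rightharpoonup\Theta$ in $H_0^1$, with $\|\Theta\|_2=1$. From \eqref{en} and $Q\ge0$ we get $Q(\theta(t_n))\to0$ and $\limsup B(\theta(t_n))\le0$. By lower semicontinuity, $Q(\Theta)=0$ and $B(\Theta)\le0$. So $\Theta$ minimizes $Q$, whence $\Theta\in Z_a$ and $\lam\ge\lam^*(a)$. This proves the first assertion of (C). The second follows from (A) and (B). \hfill$\Box$

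\section{Compatibility of the assumptions}

\emph{Initial data leading to Theorem} \ref{T2}:

\begin{prop}
Under the hypotheses of Theorem \ref{T2}, with $a<1/\Lambda$ if $p=3$, every energy level $E\le E_0$ contains data which satisfy \eqref{crit} and $(u_0,u_1)<0$.
\end{prop}
\begin{proof}
Choose $v\in D$ with $\|v\|_2=1$, taking $v=\Theta_0$ if $p=3$. Then $J(sv)/s^2\to-\infty$ as $s\to\infty$. Let $v_1\in H_0^1$ be a unit vector of $L^2$ orthogonal to $v$. The data $(sv,-sv+s'v_1)$ satisfy \eqref{crit} for $s\ge R$, and their energy is $\frac12(s^2+s'^2)+J(sv)$. For large $s$, a suitable $s'$ makes this equal to $E$.
\end{proof}

\emph{Initial data leading to Theorems} \ref{T3}(iii) \emph{and} \ref{T4}(i):

\begin{prop}\label{nonempty}
The sets $\mathcal O_1$ and $\mathcal O_2$ of Section 5.2 are nonempty.
\end{prop}
\begin{proof}
Fix $m_1\in(\sqrt{\kappa^2-\sigma},\kappa)$. The data $(s\phi,sm_1\phi)$ have $E=\frac12s^2(m_1^2-\kappa^2)<0$, and they lie in $\mathcal O_1$ for large $s$. Next fix $\nu_1\in(\sqrt{\nu_0^2-\sigma},\nu_0)$. The data $(s\Theta_0,s^2\nu_1\Theta_0)$ have $E=\frac12s^4(\nu_1^2-\nu_0^2)+O(s^2)$, and they lie in $\mathcal O_2$ for large $s$.
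\end{proof}

\emph{The condition} (ND):

\begin{prop}\label{ball}
If $\Omega$ is a ball and $a=1/\Lambda$, then every element of $Z_a$ is nondegenerate.
\end{prop}
\begin{proof}
We recall the classical argument. If $\phi\in Z_{1/\Lambda}$, then $|\phi|\in Z_{1/\Lambda}$ as well, so by the maximum principle we may assume that $\phi>0$. By \cite{GNN} and Hopf's lemma, $\phi$ is a function of the distance $s$ to the center, and $\phi'(s)<0$ for $s>0$, up to the boundary.

Expand an element of the kernel of $c_\phi A-3\phi^2$ in spherical harmonics. In degree zero, the regular solutions are the multiples of $\phi+s\phi'$, which is nonzero on the boundary. In degree one, they are the multiples of $-\phi'$, which is positive up to the boundary. By Sturm comparison, the nontrivial regular solutions of higher degree do not vanish on the boundary either. So the kernel is trivial.
\end{proof}

By the rescaling in Section 3.1, (ND) holds at every resonant value whenever all nonzero solutions of $-\Delta\varphi=\varphi^3$ in $H_0^1(\Omega)$ are nondegenerate. For the genericity of this property with respect to the domain, which is not used above, see \cite{ST}.

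\end{document}
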